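\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mf}{\underline{\F}}
\newcommand{\mz}{\underline{\Z}}
\newcommand{\kr}{k\R}
\newcommand{\bpr}[1]{BP\R\langle #1\rangle}
\newcommand{\E}[1]{E\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{corr}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
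\newtheorem{rk}[de]{Remark}

\title[$\bpr{n}^{\star}(BV)$]{Detection of height $2$ and the Real truncated Brown--Peterson cohomology of elementary abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ and every elementary abelian $2$-group $V$, we determine $\bpr{n}^{\star}(BV)$ as a module over $\Z_2[a,v_1,\dots,v_n]$, with all its extensions. The $v_n$-power torsion is killed by the square of the ideal $(2,v_1,\dots,v_n)$, and it is killed by $v_n$ exactly when $V$ has rank at most one. For $n=1$ we obtain $\kr^{\star}(BV)$ as a ring and as a functor of $V$. This sharpens a theorem of Ricka and extends it to all chromatic heights. We also show that the splitting asserted in that theorem does not exist.
\end{abstract}

\maketitle

The connective $K$-theories of an elementary abelian $2$-group $V$ have been studied by Ossa \cite{Os89}, Yu \cite{Yu}, Bruner and Greenlees \cite{BG03,BG10} and Powell \cite{Po12}. Ricka \cite{Ri14} treated the real and complex cases together by means of connective $K$-theory with reality, $\kr$. He proved that the $v_1$-power torsion of $\kr^\star(BV)$ is killed by $v_1^2$, a property that he calls detection of height $2$. He also described this torsion, and the graded module associated with the $v_1$-adic filtration of the torsion-free quotient.

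At the prime $2$, $\kr$ is the case $n=1$ of the Real truncated Brown--Peterson spectra $\bpr{n}$ of Hu and Kriz \cite{HK01}. One form of $\bpr{2}$ is $tmf_1(3)$, with fixed points $tmf_0(3)$ \cite{GM17}. Three neighbouring computations are known for all $n$. The coefficients of $\bpr{n}$ are given in \cite{Hu02,GM17}. The non-equivariant groups $BP\langle n\rangle^*(BV)$ were found by Strickland \cite{St00} in low rank and by Powell \cite{Po13} in general. The periodic theory $E\R(n)=v_n^{-1}\bpr{n}$ of such spaces is treated by Kitchloo, Lorman and Wilson \cite{KW08,KLW17}. We know of no computation of $\bpr{n}^\star(BV)$ for $n\geq 2$ and general $V$. The method of \cite{Ri14} rests on the stable type of $H\F^*(BV)$ over the subalgebra $\mathcal{A}(1)$ of the Steenrod algebra, and is specific to $n=1$.

We write $Q$ for the group of order two, $\alpha$ for its sign representation and $\F$ for the field with two elements. A $\star$ denotes a cohomological $RO(Q)$-grading, and the \emph{twist} of a degree $p+q\alpha$ is $q$. Cohomology is unreduced and spectra are completed at $2$. The group $V$ has rank $r$, and $Q$ acts trivially on $BV$. Fix $n\geq1$ and put
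$$E=\bpr{n},\quad N=2^{n+1},\quad A=\Z_2[v_1,\dots,v_n],\quad v_0=2,\quad I=(v_0,\dots,v_n).$$

Our answer is expressed in terms of two rings, the periodic cohomology and the Borel mod $2$ cohomology of $BV$:
\begin{align*}
L&=E\R(n)^\star[[x_1,\dots,x_r]]/([2](x_1),\dots,[2](x_r)),\\
H&=\F[a,u^{\pm1},t_1,\dots,t_r].
\end{align*}
Here $|a|=\alpha$, $|u|=\alpha-1$ and $|t_l|=1$, and in $H$ we have $x_l=at_l+ut_l^2$. Let $\lambda:E^\star(BV)\to L$ and $\rho:E^\star(BV)\to H$ be the natural maps. Put $H^+=\F[a,u,t_1,\dots,t_r]$, $S=H[a^{-1}]$ and, with $l$ running from $1$ to $r$,
\begin{gather*}
S_n=\F[a^{\pm1},u^{\pm N},t_l^N,x_l],\qquad S_n^+=\F[a^{\pm1},u^{N},t_l^N,x_l],\\
K_n=H\cap S_n,\qquad K_n^+=H^+\cap S_n,\qquad W=\Sigma\, S/(H+S_n^+),
\end{gather*}
where $\Sigma$ raises degrees by one. The ring $K_n$ is the common kernel of the equivariant Milnor operations $\Q_0,\dots,\Q_n$, and Proposition \ref{pro:generators} gives explicit generators for it. For $0\le i\le n$ and $k\in\Z$, let $v_i(k)$ be the Hu--Kriz class that restricts to $v_iu^{2^{i+1}k}$, and put
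$$\epsilon_i(k)=a^{1-2^{i+1}}u^{2^{i+1}k+2^i},\qquad \epsilon_i=\epsilon_i(0).$$
Finally let $\cT\subset L\oplus W$ be the $A[[x_1,\dots,x_r]][a]$-submodule generated by
$$\big(v_i(k),\epsilon_i(k)\big)\quad(0\le i\le n,\ k\in\Z)\qquad\text{and}\qquad(0,s)\quad(s\in S_n).$$
Our main result is the following.

\begin{thm*}[\emph{Theorem \ref{thm:main}}]
There is an exact sequence, natural in $V$,
$$0\to\cT\to\bpr{n}^\star(BV)\xrightarrow{\ \rho\ }K_n^+\to0.$$
A pair $(y,h)\in L\times K_n^+$ is the image of a class $\xi$ if and only if $(v_iy,\epsilon_ih)\in\cT$ for $0\le i\le n$, and then $v_i\xi=(v_iy,\epsilon_ih)$. These relations give a presentation of $\bpr{n}^\star(BV)$ as a $\Z_2[a,v_1,\dots,v_n]$-module.
\end{thm*}

It follows that the height of detection does not grow with the chromatic height.

\begin{thm*}[\emph{Theorem \ref{thm:height}}]
The $v_n$-power torsion $\Gamma$ of $\bpr{n}^\star(BV)$ is killed by $I^2$. It is killed by $v_n$ if and only if $r\le1$. If $r\geq1$, then $\Gamma$ is not a direct summand, even as a $\Z[a]$-module.
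\end{thm*}

The last assertion corrects the main theorem of \cite{Ri14}, which states such a splitting for $n=1$. The detection theorem of that paper is not affected, and is reproved here.

In all but finitely many twists the description involves no choices. Let $J\subset L$ be the projection of $\cT$, and let $(J:I)=\{y\in L: Iy\subset J\}$.

\begin{thm*}[\emph{Theorem \ref{thm:twists}}]
In negative twists, $\bpr{n}^\star(BV)$ is $\cT$ and its quotient by $\Gamma$ is $J$. In twists $q\geq 2^{n+1}-n-3$, it embeds in $L\times H^+$ and its quotient by $\Gamma$ is $(J:I)$. If $r>n$, the embedding fails in every smaller twist.
\end{thm*}

For $n=1$ the two ranges cover all twists, and we obtain the ring $\kr^\star(BV)$ functorially, with a closed formula for its torsion-free quotient (Corollary \ref{cor:kr}). For $n\geq2$, in the twists $0\le q<2^{n+1}-n-3$, our presentation depends on a basis of $K_n^+$, and we do not determine the action of $\mathrm{Aut}(V)$ beyond the exact sequence above. Nor do we give a closed formula for the dimensions of $K_n^+$ there. In twist zero, $K_n^+$ is the ring of $\mathcal{A}(n)$-invariants of $H\F^*(BV)$ (Corollary \ref{cor:steenrod}).

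The first section recalls the facts about Real bordism that we use. The second contains the non-equivariant input, which comes from a graded form of Strickland's filtration \cite{St00}. The third identifies the Bocksteins of the tower of the $\bpr{m}$ with explicit operators. In the fourth we prove detection of height $1$ for Borel cohomology. The fifth passes to the genuine theory by isotropy separation, as Ricka does for $\kr$, and proves the main theorem. The last section draws the consequences.

\tableofcontents

\section{Detection and the Real truncated Brown--Peterson tower}

\subsection{Recollections}
All elements and power series are homogeneous. For a $Q$-spectrum $Y$, write $Y^\star=\pi^Q_{-\star}Y$ and $Y_h=F(EQ_+,Y)$, and let $Y_e^*$ be the underlying coefficients. The cofibre sequence $Q_+\to S^0\to S^\alpha$ gives an exact couple
$$Y^\star\xrightarrow{\ a\ }Y^\star\xrightarrow{\ \res\ }Y_e^*[u^{\pm1}]\xrightarrow{\ \partial\ }Y^\star,$$
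in which $\partial$ is the transfer and $Y_e^{2d}$ is placed in degree $d(1+\alpha)$. Let $M\R$ be the Real bordism spectrum, and let $v_i\in BP^*\subset MU^*$ be the Hazewinkel generators.

\begin{pro}[\emph{\cite{HK01}; see also \cite[Section 4 and Appendix A]{GM17}}]\label{pro:hk}
\leavevmode
\begin{enumerate}
\item Restriction identifies $M\R^{*(1+\alpha)}$ with $MU^{2*}$. The quotient of $M\R$ by a system of polynomial generators of this ring is $H\mz_2$.
\item For $i\geq0$ and $k\in\Z$ there are classes $v_i(k)\in M\R^\star$ with $v_i(0)=v_i$ and
$$\res\,v_i(k)=v_iu^{2^{i+1}k},\qquad \partial\big(u^{2^{i+1}k+2^i}\big)=\pm a^{2^{i+1}-2}v_i(k).$$
In particular $a^{2^{i+1}-1}v_i(k)=0$.
\end{enumerate}
\end{pro}

Part (2) restates, in the exact couple above, the differentials of the Borel spectral sequence of the cofree spectrum $BP\R$.

\begin{nota}
Complete $v_1,\dots,v_n$ to any system of polynomial generators of $MU^*$, and let $E=\E{n}$ be the quotient of $M\R$ by the added generators. Define $M\R$-modules $\E{m}$, for $-1\le m\le n$, by cofibre sequences
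\begin{equation}\label{eq:tower}
\Sigma^{(2^m-1)(1+\alpha)}\E{m}\xrightarrow{v_m}\E{m}\to\E{m-1}\xrightarrow{\beta_m}\Sigma^{1+(2^m-1)(1+\alpha)}\E{m}.
\end{equation}
Thus $\E{-1}=H\mf$. Put $\hat E=v_n^{-1}E=E\R(n)$ and $I_j=(v_0,\dots,v_{j-1})$, so that $I=I_{n+1}$. In Sections 1 to 4 we also allow $n=0$.

Choose a basis of the characters of $V$. The complexified line bundles give a $Q$-map $BV\to(\mathbb{C}P^\infty)^r$ and Euler classes $x_1,\dots,x_r$. Through this map, $\Omega=A[[x_1,\dots,x_r]]$ acts on the cohomology of $BV$ with coefficients in any $M\R$-module.
\end{nota}

Since $a^{N-1}v_n=0$, the class $a^{N-1}$ kills $\hat E^\star(X)$ for every $X$. Hence $\hat E^\star(X)=0$ if $X$ is non-equivariantly contractible. So $\hat E\simeq\hat E_h$, and $E\to\hat E$ factors through $E_h$.

\begin{rk}\label{rk:kr}
We only use the module structures up to homotopy, the sequences \eqref{eq:tower} and the underlying spectra. For $n=1$ we may therefore take Dugger's tower $\kr\to H\mz\to H\mf$ \cite{Du05}, with the standard Real orientation.
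\end{rk}

\begin{de}[\emph{\cite{Ri14}}]
The $v_n$-tower of $E$ has \emph{detection of height $h$} for $BV$ if $v_n^h$ kills the kernel of $\lambda:E^\star(BV)\to\hat E^\star(BV)$.
\end{de}

\subsection{The $a$-Bockstein spectral sequence}
Let $\nu(k)$ be the $2$-adic valuation of $k$, with $\nu(0)=\infty$. The next lemma is the calculation of Hu and Kriz with coefficients; compare \cite{KLW17}.

\begin{lemma}\label{lem:bockstein}
Let $Y$ be an $M\R$-module. Suppose that $P=Y_e^*$ is even and lies in the image of $\res$, and that $v_i$ is injective on $P/I_iP$ for $0\le i\le n$.
\begin{enumerate}
\item If $z\in P$, $\nu(k)\le n$ and $zu^k$ is in the image of $\res$, then $z\in I_{\nu(k)}P$.
\item If $0\le i\le n$ and $2^i-1\le m\le2^{i+1}-2$, then
$$\res(\Ker\,a^m)=\bigoplus_kI_{\min(i,\nu(k))}P\,u^k.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The pages of the exact couple are $Z_s/B_s$, where $Z_s=\partial^{-1}(a^{s-1}Y^\star)$ and $B_s=\res(\Ker\,a^{s-1})$. We claim that for $2^i\le s<2^{i+1}$ and $s\le N$,
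$$B_s=\bigoplus_kI_{\min(i,\nu(k))}P\,u^k,\qquad Z_s=P[u^{\pm2^i}]+B_s.$$
This is clear for $s=1$. Suppose that it holds for $s=2^i$ with $i\le n$, so that this page is $(P/I_iP)[u^{\pm2^i}]$. We have $\partial(u^k\res\,y)=\pm\partial(u^k)y$ and $\partial(1)=0$. By Proposition \ref{pro:hk}, $d_s$ therefore vanishes for $2^i\le s<2^{i+1}-1$. Moreover $d_{2^{i+1}-1}$ sends $zu^k$ to $\pm v_izu^{k-2^i}$ if $\nu(k)=i$, and to zero if $\nu(k)>i$. As $v_i$ is injective on $P/I_iP$, the claim follows up to $s=2^{i+1}$. It contains (2), and it gives (1) because the image of $\res$ lies in $Z_N$.
\end{proof}

\section{Koszul complexes and the underlying cohomology of $BV$}

In this section we show that the classes of $E_e^*(BV)$ that vanish in mod $2$ cohomology are detected by the periodic theory, and that this remains true modulo each ideal $I_j$.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:koszul}
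Let $R$ be a commutative $\F$-algebra, let $\phi\in R[T]$ be monic of positive degree, and put $f(T)=\sum_{i=1}^sw_i\phi(T)^{2^{i-1}}$, where the $w_i$ are indeterminates. Consider the Koszul complex
$$R[w_1,\dots,w_s][x_1,\dots,x_r]\otimes\Lambda(c_1,\dots,c_r),\qquad dc_l=f(x_l),$$
and call \emph{length} the degree in the $w_i$. In positive exterior degrees, its homology is concentrated in length zero.
\end{lemma}

\begin{proof}
We use induction on $r$. The cases $r=0$ and $s=0$ are trivial. Otherwise put $B=R[w_1,\dots,w_s][x_1]$ and $y=\phi(x_1)$. Then $f(x_1)=yw$ with $w=w_1+\sum_{i\geq2}y^{2^{i-1}-1}w_i$, and neither $y$ nor $w$ is a zero divisor. So we must study the Koszul homology of $f(x_2),\dots,f(x_r)$ with coefficients in $B/f(x_1)$. There is an exact sequence, preserving length,
$$0\to B/w\xrightarrow{\ y\ }B/f(x_1)\to B/y\to0.$$
The inductive hypothesis applies to $B/y$, with ground ring $R[x_1]/y$. For $B/w=R[x_1][w_2,\dots,w_s]$, put $\phi'=\phi^2+y\phi$. In $(B/w)[T]$ we have
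$$f=\sum_{i\geq2}w_i\big(\phi^{2^{i-1}}+y^{2^{i-1}-1}\phi\big),\qquad \phi^{2^m}+y^{2^m-1}\phi=\sum_{l<m}y^{2^m-2^{l+1}}\phi'^{\,2^l}.$$
After a unitriangular change of the variables $w_2,\dots,w_s$, the polynomial $f$ thus has the form of the statement, with $\phi'$ in place of $\phi$. So the inductive hypothesis applies to $B/w$ as well, and the long exact sequence completes the proof.
\end{proof}

Let $Q_i$ be the $\F[x_1,\dots,x_r]$-linear derivation of $\F[x_1,\dots,x_r]\otimes\Lambda(c_1,\dots,c_r)$ with $Q_ic_l=x_l^{2^i}$. Adjoin variables $v_j,\dots,v_m$, and let $C(j,m)$ be the resulting complex with differential $\sum_{i=j}^mv_iQ_i$. The lemma applies to it, with $\phi=T^{2^j}$. Write $H_k(j,m)_e$ for its homology in exterior degree $k$ and length $e$. Thus $H_k(j,m)_0$ is the common kernel of $Q_j,\dots,Q_m$ in exterior degree $k$.

\begin{corr}\label{cor:koszul}
Let $j\le m$.
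\begin{enumerate}
\item Multiplication by $v_j$ and by $v_m$ is injective on $H_0(j,m)_e$ for $e\geq1$.
\item An element of $H_k(j,m)_0$ lies in the image of $Q_m\cdots Q_j$ if $k\geq1$, or if $k=0$ and it is killed by $v_m$.
\end{enumerate}
\end{corr}

\begin{proof}
Since $C(j,m)/v_m=C(j,m-1)$, there are exact sequences
$$H_{k+1}(j,m-1)_e\to H_k(j,m)_e\xrightarrow{v_m}H_k(j,m)_{e+1},$$
and for $e=0$ the first map is $Q_m$. By the lemma, the first group vanishes if $e\geq1$ and the last vanishes if $k\geq1$. This gives (1) for $v_m$, and (2) by induction on $m$. For $v_j$, use $C(j,m)/v_j=C(j+1,m)$.
\end{proof}

Part (2) is a form of Powell's theorem on multi-Koszul complexes \cite{Po13}.

\subsection{The periodic theory}
Put
$$M=\Omega/([2](x_1),\dots,[2](x_r)),\qquad\hat M=(v_n^{-1}A)[[x_1,\dots,x_r]]/([2](x_1),\dots,[2](x_r)).$$
The following is essentially known \cite{KW08,KLW17}. We prove the form that we need.

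\begin{pro}\label{pro:periodic}
We have $\hat E_e^*(BV)=\hat M$ and $\hat E^\star(BV)=L$. The module $F(BV_+,\hat E)$ satisfies the hypotheses of Lemma \ref{lem:bockstein}.
\end{pro}

\begin{proof}
The case $V=0$ is clear. Let $V=V'\times\Z/2$ and assume the result for $V'$. Put $Y=F(BV'_+,\hat E)$ and $P=Y_e^*$. For $j\le n$, the series $[2](x)$ is injective on $(P/I_jP)[[x]]$, because its lowest term there is $v_jx^{2^j}$. The case $j=0$ and the Gysin sequence give $\hat E_e^*(BV)=P[[x]]/[2](x)=\hat M$.

Let $j<n$ and suppose that $v_jf=[2](x)g$ in $(P/I_jP)[[x]]$. Reducing modulo $v_j$ shows that $g=v_jg'$, and then $f=[2](x)g'$. So $v_j$ is injective on $\hat M/I_j\hat M$, while $v_n$ is invertible. Every element of $\hat M$ is the restriction of a power series in the $x_l$. This checks the hypotheses of the lemma.

We have $a^{N-1}Y^\star=0$. For $m\le N-2$, the quotient $a^mY^\star/a^{m+1}Y^\star$ embeds in $P[u^{\pm1}]/\res(\Ker\,a^m)$. By Lemma \ref{lem:bockstein}(2) this is a sum of modules $P/I_jP$ with $j\le n$. Hence $[2](x)$ is injective on $Y^\star[[x]]$. Now $\R P^\infty$ maps, by an underlying equivalence, to the sphere bundle of the square of the Real line bundle on $\mathbb{C}P^\infty$. The Real Gysin sequence therefore gives $\hat E^\star(BV)=Y^\star[[x]]/[2](x)$.
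\end{proof}

\subsection{The connective theory}

\begin{pro}\label{pro:filtered}
Let $0\le j\le n$ and $M_j=M/I_jM$.
\begin{enumerate}
\item The graded module associated with the $I$-adic filtration of $M_j$ is $H_0(j,n)$.
\item If $z\in IM$ maps into $I_j\hat M$, then $z\in I_jM$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The graded ring of $\Omega/I_j$ is $\F[v_j,\dots,v_n][x_1,\dots,x_r]$, and the leading form of $[2](x_l)$ is $f_l=\sum_{i=j}^nv_ix_l^{2^i}$. We must show that the leading form of any non-zero $G=\sum g_l[2](x_l)$ lies in $(f_1,\dots,f_r)$. By Corollary \ref{cor:koszul}(1) we may replace $G$ by $v_nG$. So we may assume that all $g_l$ lie in $I^e$, with $e\geq1$. If $G\notin I^{e+2}$, we are done. Otherwise the length $e$ parts of the $g_l$ form a Koszul $1$-cycle, which is a boundary by Lemma \ref{lem:koszul}. Using the trivial relations between the $[2](x_l)$, we can then arrange that all $g_l$ lie in $I^{e+1}$, without changing $G$. This process stops, since $G\neq0$.

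(2) In each degree, $\Omega/I_j$ is compact in the $I$-adic topology, so finitely generated ideals are closed. Hence the filtration of $M_j$ is separated. By (1) and Corollary \ref{cor:koszul}(1), multiplication by $v_j$ or $v_n$ raises the $I$-adic order of a non-zero element of $IM_j$ by exactly one.

We prove that $IM_j\to\hat M/I_j\hat M$ is injective by descending induction on $j$. For $j=n$, the series $[2](x)$ is a unit times $v_nx^{2^n}$, and the assertion is clear. Let $j<n$, and let $z\neq0$ be in the kernel. By induction $z=v_jz'$ with $z'\in M_j$. As $v_j$ is injective on $\hat M/I_j\hat M$, the element $z_1=v_nz'\in IM_j$ is also in the kernel. Since $v_jz_1=v_nz$, it is non-zero, has the same order $e$ as $z$, and has smaller cohomological degree. Repeating the argument gives non-zero elements of $H_0(j,n)_e$ of arbitrarily negative degree. There are none, so the kernel is zero.
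\end{proof}

The next statement can also be extracted from \cite{Po13}.

\begin{pro}\label{pro:underlying}
The map $M\to E_e^*(BV)$ identifies $IM$ with the kernel of $E_e^*(BV)\to H\F^*(BV)$.
\end{pro}

\begin{proof}
The map is injective on $IM$, by Proposition \ref{pro:periodic} and Proposition \ref{pro:filtered}(2) with $j=0$. The mod $2$ cohomology of the underlying spectrum of $E$ is the quotient of the Steenrod algebra by the Milnor primitives $Q_0,\dots,Q_n$ \cite{LN14}. So the Adams spectral sequence for $E_e^*(BV)$ has as $E_2$-term the homology of $C(0,n)$, with $c_l=t_l$, $x_l=t_l^2$, and length as filtration. It is finite in each bidegree, so it converges strongly \cite{Bo99}. The spectral sequence for $E_e^*((\mathbb{C}P^\infty)^r)=\Omega$ collapses, and by Lemma \ref{lem:koszul} it maps onto this $E_2$-term in positive filtrations. The same is then true at $E_\infty$. By completeness, every class of positive Adams filtration comes from $I\Omega$.
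\end{proof}

\section{The action of the Milnor operations on the cohomology of $BV$}

The aim of this section is to make the maps $\beta_m$ explicit once $a$ is inverted. Recall that $H\mf^\star(BV)=H\mf^\star[t_1,\dots,t_r]$ is the sum of $H^+$ and its $a$-power torsion, and that $H\mf_h^\star(BV)=H$ (see \cite{HK01} and \cite[Section 3]{Ri14}, where $u$ is written $\sigma^{-1}$). The Euler class $x_l$ maps to $at_l+ut_l^2$, as one sees by restricting to the trivial group and to $\R P^1\subset\mathbb{C}P^1$. So, when $d$ is a power of $2$,
\begin{equation}\label{eq:t}
t_l^d=a^{-d}\big(x_l^d+u^dt_l^{2d}\big).
\end{equation}

\subsection{The operators $\Q_m$}
Put $S^+=H^+[a^{-1}]$. For $m\geq-1$ define $S_m,S_m^+,K_m,K_m^+$ as in the introduction, with $e=2^{m+1}$ in place of $N$. Thus $K_{-1}=H$.

\begin{lemma}\label{lem:basis}
The monomials $u^ix_1^{\gamma_1}\cdots x_r^{\gamma_r}$ with $0\le i,\gamma_l<e$ form a basis of $S^+$ over $\F[a^{\pm1},u^e,t_1^e,\dots,t_r^e]$. Consequently
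$$S=\bigoplus_{0\le i<e}u^iS_m,\qquad S^+=\bigoplus_{0\le i<e}u^iS_m^+,\qquad S_m^+=S_m\cap S^+.$$
For $m\geq0$ we have $S_{m-1}=S_m\oplus\epsilon_mS_m$ and $S_{m-1}^+=S_m^+\oplus\epsilon_mS_m^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:t}, $t_l\in\F[a^{\pm1},u,x_l,t_l^e]$, and $x_l^e$ lies in the base ring. So these $e^{r+1}$ monomials span $S^+$, which is free of that rank. The last sentence follows from \eqref{eq:t} with $d=2^m$.
\end{proof}

\begin{de}
For $m\geq0$, let $\Q_m$ be the $S_m$-linear endomorphism of $S$ given by
$$\Q_m(u^k)=\binom{k}{2^m}a^{2^{m+1}-1}u^{k-2^m}.$$
\end{de}

It preserves $S^+$, raises twists by $2^m-1$, and satisfies $\Q_m(s+\epsilon_mh)=h$ for $s,h\in S_m$. Hence $S_m$ is the common kernel of $\Q_0,\dots,\Q_m$. This formula and Lemma \ref{lem:basis} also give
\begin{equation}\label{eq:eps}
\begin{aligned}
\epsilon_nh\in H+S_n&\iff h\in\Q_nK_{n-1}&&(h\in K_n),\\
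\epsilon_nh\in H+S_n^+&\iff h\in\Q_nK_{n-1}^+&&(h\in K_n^+).
\end{aligned}
\end{equation}
Put $c_l=ut_l$. Then $H/a$ is free over $\F[u^{\pm1},x_1,\dots,x_r]$ on the square-free monomials in the $c_l$, so the operators $Q_i$ of Section 2 act on it.

\begin{lemma}\label{lem:coaction}
The operators $\Q_0,\dots,\Q_n$ preserve $H$ and reduce to $Q_0,\dots,Q_n$ modulo $a$.
\end{lemma}

\begin{proof}
Let $\psi:S\to S[s]/s^N$ be the $S_n$-algebra map with $\psi(u)=u+s$. Put $\tau_i=a^{1-2^{i+1}}s^{2^i}$, so that $\tau_i^2=a\tau_{i+1}$ and $\tau_{n+1}=0$. The square-free monomials in $\tau_0,\dots,\tau_n$ form a basis of the target. Since $\psi$ is $S_i$-linear modulo $s^{2^{i+1}}$, the coefficient of $\tau_i$ in $\psi(h)$ is $\Q_ih$. From $c_l^2=ac_l+ux_l$ we get $c_l=a^{1-N}c_l^N+\sum_{i\le n}a^{1-2^{i+1}}(ux_l)^{2^i}$. Therefore
\begin{equation}\label{eq:psi}
\psi(u)=u+a\tau_0,\qquad\psi(c_l)=c_l+\sum_{i\le n}x_l^{2^i}\tau_i.
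\end{equation}
As $H=\F[a,u^{\pm N},u,c_1,\dots,c_r]$, both assertions follow.
\end{proof}

Formula \eqref{eq:psi} is the Hu--Kriz coaction, so the $\Q_i$ are the equivariant Milnor operations.

\subsection{The Bocksteins of the tower}

\begin{nota}
Put $R_m=\E{m}_h^\star(BV)$. We also write $\rho:R_m\to H$ and $\lambda:R_n\to L$ for the natural maps.
\end{nota}

\begin{pro}\label{pro:tate}
For $-1\le m\le n$, the map $\rho$ induces isomorphisms
$$a^{-1}R_m\cong S_m,\qquad a^{-1}\E{m}^\star(BV)\cong S_m^+.$$
For $m\geq0$, they identify $\beta_m$ with $\Q_m$.
\end{pro}

\begin{proof}
We use induction on $m$, the case $m=-1$ being known. The class $v_m$ is $a$-power torsion. So, after inverting $a$, the sequence \eqref{eq:tower} gives short exact sequences, for every space and for both the Borel and the genuine theories. Thus $\beta_m$ is an acyclic differential on $S_{m-1}$, with kernel $a^{-1}R_m$, and its kernel on $S_{m-1}^+$ is $a^{-1}\E{m}^\star(BV)$. It suffices to prove that $\beta_m=\Q_m$ on $S_{m-1}$.

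If $V=0$, then $S_{m-1}=\F[a^{\pm1},u^{\pm2^m}]$. For degree reasons $\beta_m(u^k)$ is either zero or $a^{2^{m+1}-1}u^{k-2^m}$. Acyclicity forces these two cases to alternate as $k$ runs through $2^m\Z$, and $\beta_m(1)=0$. So $\beta_m=\Q_m$.

For general $V$, linearity shows that $\beta_m=\Q_m$ on $\F[a^{\pm1},u^{\pm2^m},x_1,\dots,x_r]$. Let $d\geq2^{m+1}$ be a power of $2$. By \eqref{eq:t}, this subring maps onto the quotient of $S_{m-1}$ by its intersection with $(t_1^d,\dots,t_r^d)S$. Both operators preserve that intersection: $\Q_m$ by linearity, and $\beta_m$ by naturality for $(\R P^{d-1})^r\to BV$. So they agree modulo $(t_1^d,\dots,t_r^d)$ for all large $d$, and are equal.
\end{proof}

\section{The computation of $\bpr{n}^\star(BV)$: Borel cohomology}

We now show that the Borel theory has detection of height $1$, and determine its images in $L$ and $H$. Recall that $J\subset L$ is the $\Omega[a]$-submodule generated by the $v_i(k)$ with $0\le i\le n$.

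\begin{thm}\label{thm:borel}
The map $(\lambda,\rho):R_n\to L\times H$ is injective. More precisely:
\begin{enumerate}
\item $\lambda$ maps $\Ker\,\rho$ isomorphically onto $J$.
\item The image of $\rho$ is $K_n$. The kernel of $\lambda$ is killed by $I$, and $\rho$ maps it isomorphically onto $\Q_nK_{n-1}$.
\item If $n\geq1$, the image of $\lambda$ is $(J:I)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The kernel of $R_m\to R_{m-1}$ is $v_mR_m$, which is killed by $a^{2^{m+1}-1}$. Hence a fixed power of $a$ kills $\Ker\,\rho$. Since $a$ is injective on $H$, the kernel of $\rho$ is exactly the $a$-power torsion of $R_n$. In particular it contains the $v_i(k)$.

Let $\xi\in\Ker\,\rho$, and let $m\geq0$ satisfy $a^m\lambda(\xi)=0$. We claim that
\begin{equation}\label{eq:step}
\xi=\xi'+a\xi'',\qquad a^m\xi'=0,\qquad\xi''\in\Ker\,\rho,
\end{equation}
where $\xi'$ is an $\Omega$-linear combination of the $v_l(k)$ with $l\le n$. By Proposition \ref{pro:underlying}, $\res\,\xi=zu^k$ with $z\in IM$. Let $i\le n+1$ be the largest integer with $2^i-1\le m$, and put $j=\min(i,\nu(k))$. Then $z\in I_jM$. Indeed, this is clear if $j=n+1$. Otherwise apply Lemma \ref{lem:bockstein} to $\lambda(\xi)$, using part (2) if $i\le n$ and part (1) if $i=n+1$. It gives $z\in I_j\hat M$, and Proposition \ref{pro:filtered}(2) applies.

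Write $z=\sum_{l<j}z_lv_l$ with $z_l\in\Omega$, and put $\xi'=\sum_{l<j}z_lv_l(k/2^{l+1})$. This class has the same restriction as $\xi$, so $\xi-\xi'=a\xi''$, and $\xi''$ is $a$-power torsion. Also $a^m\xi'=0$, because $2^{l+1}-1\le m$ for $l<i$. This proves \eqref{eq:step}.

Since $a$ is nilpotent on $\Ker\,\rho$, iterating \eqref{eq:step} shows that the $v_l(k)$ generate $\Ker\,\rho$ over $\Omega[a]$. Next suppose that $\xi_0\in\Ker\,\rho$ and $\lambda(\xi_0)=0$. If $\xi_0=a^m\xi$ with $\xi\in\Ker\,\rho$, then \eqref{eq:step} gives $\xi_0=a^{m+1}\xi''$. So $\xi_0\in a^m\Ker\,\rho$ for every $m$, and $\xi_0=0$.

(2) By (1), $I\cdot\Ker\,\lambda\subset\Ker\,\lambda\cap\Ker\,\rho=0$. Hence $\Ker\,\lambda=\Ker\,v_n=\beta_nR_{n-1}$, and $\rho$ is injective on this group. By induction on $n$ we have $\rho(R_{n-1})=K_{n-1}$, and Proposition \ref{pro:tate} gives $\rho\beta_n=\Q_n\rho$. So $\rho(\Ker\,\lambda)=\Q_nK_{n-1}$. The same proposition gives $\rho(R_n)\subset K_n$. Conversely, let $h\in K_n$ and choose $\xi\in R_{n-1}$ with $\rho\xi=h$. Then $\rho\beta_n\xi=\Q_nh=0$, so $\beta_n\xi=0$ and $\xi$ lifts to $R_n$.

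(3) We have $IR_n\subset\Ker\,\rho$, so $\lambda(R_n)\subset(J:I)$. Conversely, let $y\in(J:I)$. Write $v_ny=\lambda(f)$ and $v_{n-1}y=\lambda(g)$ with $f,g\in\Ker\,\rho$. By (1), $v_{n-1}f=v_ng$. So the image of $f$ in $R_{n-1}$ is killed by $v_{n-1}$ and by $\rho$. It is zero, by (1) for $n-1$. Thus $f=v_n\xi$ for some $\xi\in R_n$, and $y=\lambda(\xi)$.
\end{proof}

The theorem also yields explicit generators for the ring $K_n$.

\begin{pro}\label{pro:generators}
As a module over $\F[a,x_1,\dots,x_r]$, the ring $K_n$ is generated by the elements
$$(\Q_{n-j}\cdots\Q_0\,g)^{2^j},\qquad g\in H,\quad 0\le j\le n+1,$$
where for $j=n+1$ this means $g^N$.
\end{pro}

\begin{proof}
These elements lie in $K_n$, since $\Q_mK_{m-1}\subset K_m$ and squaring maps $K_{m-1}$ into $K_m$. We have $K_n\cap aH=aK_n$, and $H$ vanishes in negative underlying degrees. So it suffices to prove generation modulo $a$.

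Let $h\in K_n$. By Lemma \ref{lem:coaction} and Corollary \ref{cor:koszul}(2), subtracting some $\Q_n\cdots\Q_0g$ reduces us to the case $h\equiv z_0u^k\pmod a$ with $z_0\in\F[x_1,\dots,x_r]$. If $N$ divides $k$, we are done. Otherwise let $j=\nu(k)\le n$, and lift $h$ to $R_n$. By Proposition \ref{pro:underlying}, the lift restricts to $zu^k$ for some $z\in M$ lifting $z_0$. Lemma \ref{lem:bockstein}(1) gives $z\in I_j\hat M$, so $v_nz\in I_jM$ by Proposition \ref{pro:filtered}(2). Hence $v_nz_0=0$ in $H_0(j,n)$. By Corollary \ref{cor:koszul}(2), $z_0$ is in the ideal generated by the determinants $Q_n\cdots Q_j(c)$, where $c$ is a product of $n-j+1$ distinct $c_l$. Finally,
$$u^kQ_n\cdots Q_j(c)=\big(Q_{n-j}\cdots Q_0(u^{k/2^j}c)\big)^{2^j}.\qedhere$$
\end{proof}

\section{The computation of $\bpr{n}^\star(BV)$: isotropy separation}

From now on $n\geq1$. Put $X=F(BV_+,E)$ and $\cF=(EQ_+\wedge X)^\star$. Since $EQ_+\wedge X\simeq EQ_+\wedge X_h$, isotropy separation and Proposition \ref{pro:tate} give two long exact sequences, the first mapping to the second:
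\begin{gather}
\cdots\to\cF\to E^\star(BV)\to S_n^+\to\Sigma^{-1}\cF\to\cdots,\label{eq:gen}\\
\cdots\to\cF\to R_n\to S_n\to\Sigma^{-1}\cF\to\cdots.\label{eq:bor}
\end{gather}
For $H\mf$ in place of $E$, the second sequence identifies the analogue of $\cF$ with $\Sigma\,S/H$. So reduction defines a map $\epsilon:\cF\to\Sigma\,S/H$. This map carries the information needed to solve the extension problems.

\begin{pro}\label{pro:free}
The map $(\lambda,\epsilon)$ embeds $\cF$ in $L\oplus\Sigma\,S/H$.
\begin{enumerate}
\item Its image is generated over $\Omega[a]$ by the $(v_i(k),\epsilon_i(k))$ and the $(0,s)$ with $s\in S_n$. The latter are the only elements with first coordinate zero.
\item For $\xi\in R_n$, the pair $(v_i\lambda(\xi),\epsilon_i\rho(\xi))$ lies in $\cF$. If $\xi$ comes from a class $\xi_1\in E^\star(BV)$, this pair maps to $v_i\xi_1$ in $E^\star(BV)$.
\end{enumerate}
\end{pro}

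\begin{proof}
By Theorem \ref{thm:borel}, the sequence \eqref{eq:bor} becomes
\begin{equation}\label{eq:F}
0\to\Sigma\,S_n/K_n\to\cF\xrightarrow{\ \lambda\ }J\to0.
\end{equation}
On the first term, $\epsilon$ is the injection $S_n/K_n\to S/H$. This proves the embedding and the last sentence of (1).

The class $v_i(k)$ is $a$-power torsion, so it has a lift $\tilde v\in(EQ_+\wedge M\R)^\star$. We compute $\epsilon(\tilde v)$, for which we may take $V=0$. Put $j=2^{i+1}k+2^i$. By Proposition \ref{pro:hk} and the naturality of $\partial$, the elements $a^{2^{i+1}-2}\tilde v$ and $\pm\partial(u^j)$ of $\cF$ have the same image in $R_n$. Their difference lies in $\Sigma\,S_n/K_n$, which vanishes in this degree because $N$ does not divide $j$. For $EQ_+\wedge H\mf$, multiplication by $a$ is onto, so $\partial$ is injective and $\partial(u^j)=a^{-1}u^j$. Thus $a^{2^{i+1}-2}\epsilon(\tilde v)=a^{-1}u^j$. Each degree of $S/H$ has dimension at most one when $V=0$, so $\epsilon(\tilde v)=\epsilon_i(k)$.

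Part (1) now follows from \eqref{eq:F}. For (2), take $k=0$ and multiply $\xi$ by $\tilde v$, using the pairing $(EQ_+\wedge M\R)\wedge X_h\to EQ_+\wedge X_h$. This pairing is compatible with the maps to $\hat E$ and $H\mf$, and with the corresponding pairing for $X$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $n\geq1$, and let $V$ be an elementary abelian $2$-group.
\begin{enumerate}
\item There is an exact sequence of $\Omega[a]$-modules, natural in $V$,
$$0\to\cT\to E^\star(BV)\xrightarrow{\ \rho\ }K_n^+\to0.$$
On $\cT$ the map $\lambda$ is the first projection. The kernel of $(\lambda,\rho)$ is $\cN=\Sigma\,S_n/(K_n+S_n^+)$.
\item A pair $(y,h)\in L\times K_n^+$ equals $(\lambda\xi,\rho\xi)$ for some $\xi\in E^\star(BV)$ if and only if $(v_iy,\epsilon_ih)\in\cT$ for $0\le i\le n$. In that case $v_i\xi=(v_iy,\epsilon_ih)$.
\item The $\F[a]$-module $K_n^+$ is free. Choose a basis $\mathcal B$, and for each $h\in\mathcal B$ choose any $y_h$ such that $(y_h,h)$ satisfies the condition of (2). Then, as $A[a]$-modules,
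$$E^\star(BV)\cong\Big(\cT\oplus\bigoplus_{h\in\mathcal B}A[a]\,e_h\Big)\Big/\Big(v_ie_h-(v_iy_h,\epsilon_ih):h\in\mathcal B,\ 0\le i\le n\Big).$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) The connecting map of \eqref{eq:gen} is the composite $S_n^+\to S_n/K_n\subset\Sigma^{-1}\cF$. Its kernel is $K_n^+$. Its cokernel is the image of $\cF$ in $L\oplus W$, which is $\cT$ by Proposition \ref{pro:free}(1). The elements of $\cT$ with first coordinate zero form $\cN$.

(2) The formula for $v_i\xi$ is Proposition \ref{pro:free}(2), and it shows that the condition is necessary. Conversely, let $(y,h)$ satisfy the condition. Then $y\in(J:I)$, so $y=\lambda(\xi)$ for some $\xi\in R_n$, by Theorem \ref{thm:borel}(3). Both $(v_ny,\epsilon_nh)$ and $(v_ny,\epsilon_n\rho(\xi))$ lie in $\cF$. Hence $\epsilon_n(h-\rho(\xi))\in H+S_n$, and \eqref{eq:eps} gives $h-\rho(\xi)\in\Q_nK_{n-1}$. By Theorem \ref{thm:borel}(2), we can change $\xi$ by an element of $\Ker\,\lambda$ so that $\rho(\xi)=h$.

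It remains to note that any $\xi\in R_n$ with $\rho(\xi)\in K_n^+$ comes from $E^\star(BV)$. Indeed, by (1) we may assume that $\rho(\xi)=0$, and then $\xi$ comes from $\cF$.

(3) The module $K_n^+$ is $a$-torsion-free and lies in non-negative twists, so it is free. Send $e_h$ to a class with image $(y_h,h)$. By (2) this defines a map from the presented module to $E^\star(BV)$. It is the identity on $\cT$, and on the quotients by $\cT$ it is the isomorphism $\bigoplus\F[a]e_h\to K_n^+$.
\end{proof}

\section{Height $2$ detection and its consequences}

Write $U=u^N$, and let $\Gamma$ be the $v_n$-power torsion of $E^\star(BV)$.

\subsection{The height of detection}

\begin{thm}\label{thm:height}
Let $n\geq1$.
\begin{enumerate}
\item We have $\Gamma=\Ker\,\lambda$ and $I^2\Gamma=0$, so the $v_n$-tower has detection of height $2$ for $BV$. There is an exact sequence
$$0\to\cN\to\Gamma\to\Q_nK_{n-1}\cap H^+\to0.$$
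\item The group $F^2(V)=\Gamma/\Ker\,v_n$ is isomorphic to $(\Q_nK_{n-1}\cap H^+)/\Q_nK_{n-1}^+$. It vanishes, so that detection of height $1$ holds, if and only if $r\le1$.
\item If $r\geq1$, then $\Gamma$ is not a direct summand of $E^\star(BV)$ as a $\Z[a]$-module. The same holds in reduced cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:main}(2) and \eqref{eq:eps}, or directly by Theorem \ref{thm:borel}(2) and the end of the proof of Theorem \ref{thm:main}(2), the exact sequence holds with $\Ker\,\lambda$ in the middle. Both outer terms are killed by $I$. So $I^2\Ker\,\lambda=0$ and $\Ker\,\lambda=\Gamma$.

(2) For $\xi\in\Gamma$ we have $v_n\xi=(0,\epsilon_n\rho(\xi))$. By \eqref{eq:eps}, this is zero exactly when $\rho(\xi)\in\Q_nK_{n-1}^+$. This gives the formula for $F^2(V)$.

Let $r\geq2$. The ideal $\Q_nK_{n-1}$ of $K_n$ contains $a^{N-1}=\Q_n(u^{2^n})$. The element $g=x_1c_2+x_2c_1=\Q_0(c_1c_2)$ lies in $K_0$, so $g^{2^{n-1}}\in K_{n-1}$. Since $\tau_1^{2^{n-1}}=a^{2^{n-1}-1}\tau_n$, formula \eqref{eq:psi} gives
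$$\Q_n\big(g^{2^{n-1}}\big)=a^{2^{n-1}-1}\big(x_1x_2(x_1+x_2)\big)^{2^{n-1}}.$$
So the ideal contains $a^{2^{n-1}-1}(x_1x_2(x_1+x_2))^N$. As $x_l^N\equiv Ut_l^{2N}$ modulo $a^NK_n$ and $U$ is a unit, it also contains
$$a^{2^{n-1}-1}\big(t_1t_2(t_1+t_2)\big)^{2N}\in H^+.$$
This element has twist $2^{n-1}-1$, whereas $\Q_nK_{n-1}^+$ lies in twists at least $2^n-1$. Hence $F^2(V)\neq0$.

Let $r=1$; the case $r=0$ is a retract of this one. Put $T=t^N$. By Lemma \ref{lem:basis}, the $x^iT^l$ with $0\le i<N$ and $l\geq0$ form a basis of $S_n^+$ over $\F[a^{\pm1},U]$. Their reductions modulo $a$ are independent over $\F[U^{\pm1}]$. So they form a basis of $K_n$ over $\F[a,U^{\pm1}]$, and of $K_n^+$ over $\F[a,U]$. The same statement for $n-1$ shows that $K_{n-1}$ is generated over $K_n$ by $1$, $u^{N/2}$, $t^{N/2}$ and $(ut)^{N/2}$, all of which lie in $K_{n-1}^+$. By \eqref{eq:t}, the operator $\Q_n$ sends the last three to
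$$a^{N-1},\qquad a^{N/2-1}T,\qquad a^{N/2-1}x^{N/2}.$$
In view of the relation $x^N=a^NT+UT^2$, the ideal $\Q_nK_{n-1}$ is spanned by the basis monomials $a^mU^kx^iT^l$ that are divisible by one of these three monomials. A sum of such monomials lies in $H^+$ only if $k\geq0$ in every term, and it then lies in $\Q_nK_{n-1}^+$. Hence $F^2(V)=0$.

(3) The quotient by $\Gamma$ embeds in $L$, so it is killed by $a^{N-1}$. A splitting would therefore give $\xi\in\Gamma$, of degree $1+\alpha$, with $a^{N-1}(x_1+\xi)=0$. Then $x_1=\rho(\xi)\in\Q_nK_{n-1}$. But $x_1$ has underlying degree $2$, and $\Q_n$ raises underlying degrees by $N-1\geq3$. This is impossible. The class $x_1$ is reduced, so the argument covers both cases.
\end{proof}

\subsection{Dependence on the twist}
Put $\Theta=\Q_n\cdots\Q_0$ and $\omega=2N-n-3$. The operator $\Theta$ raises twists by $N-n-2$, and
\begin{equation}\label{eq:theta}
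\Theta\Big(\sum_{0\le i<N}u^is_i\Big)=a^\omega s_{N-1}\qquad(s_i\in S_n).
\end{equation}
We also note that $S_n\cap uS^+=US_n^+$, by Lemma \ref{lem:basis}.

\begin{thm}\label{thm:twists}
Let $b=2^{n+1}-n-3$.
\begin{enumerate}
\item In negative twists, $E^\star(BV)=\cT$ and $E^\star(BV)/\Gamma=J$.
\item In twists at least $b$, the map $(\lambda,\rho)$ identifies $E^\star(BV)$ with the group of pairs described in Theorem \ref{thm:main}(2), and $E^\star(BV)/\Gamma=(J:I)$.
\item If $r>n$, then $(\lambda,\rho)$ has a non-zero kernel in every twist less than $b$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) holds because $K_n^+$ vanishes in negative twists.

(2) We claim that $S_n=\Theta H+S_n^+$ in each twist $q\geq b$. Let $y\in S_n$ have twist $q$, and suppose that $U^ly\in S_n^+$ with $l\geq1$. Then $U^ly\equiv a^{q+Nl}h\pmod{uS^+}$ for some $h\in\F[t_1,\dots,t_r]$. As $q+Nl\geq\omega$, the element $g=a^{q+Nl-\omega}u^{N-1}h$ lies in $H$. Write $h=\sum_{i<N}u^is_i$ with $s_i\in S_n^+$. By \eqref{eq:theta}, $\Theta g=a^{q+Nl}s_0$, which is congruent to $U^ly$ modulo $uS^+$. So $U^{l-1}(y-\Theta(U^{-l}g))\in S_n^+$, and the claim follows by induction on $l$.

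Since $\Theta H\subset\Q_nK_{n-1}\subset K_n$, the claim shows that $\cN=0$ and $K_n=\Q_nK_{n-1}+K_n^+$ in these twists. So every class of $R_n$ can be changed by an element of $\Ker\,\lambda$ into one that comes from $E^\star(BV)$. Theorem \ref{thm:borel}(3) completes the proof of (2).

(3) We use an iterated Cartier operator. Let $P=\F[a^{\pm1},U^{\pm1},t_1^N,\dots,t_r^N]$. The monomials in $u,t_1,\dots,t_r$ with exponents between $0$ and $N-1$ form a $P$-basis of $S$. Let $\Tr:S\to P$ be the coefficient of $(ut_1\cdots t_r)^{N-1}$.

For $0\le\gamma<N$ we have $x_l^\gamma=\sum_j\binom\gamma ja^{\gamma-j}u^jt_l^{\gamma+j}$. If $\gamma+j\equiv-1\pmod N$, then $j=N-1-\gamma$ has binary digits complementary to those of $\gamma$. So $\binom\gamma j$ is even unless $j=0$. Hence $\Tr(u^iS_n)=0$ for $0\le i<N-1$. By \eqref{eq:theta}, the $P$-linear map
$$\varphi:S_n\to P,\qquad\varphi(y)=a^{-\omega}\Tr(u^{N-1}y),$$
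satisfies $\varphi\Theta=\Tr$.

The elements of $\varphi(S_n^+)$ involve no negative power of $U$. We claim that those of $\varphi(K_n)$ involve no negative power of $a$. The element $\Delta=\Theta(c_1\cdots c_{n+1})$ is congruent modulo $a$ to the non-zero Moore determinant $\det(x_l^{2^i})$. So $\Delta^N\in P\cap H$ is not divisible by $a$. For $y\in K_n$,
$$\Delta^N\varphi(y)=\Tr\big(c_1\cdots c_{n+1}\Delta^{N-1}y\big)\in P\cap H,$$
which proves the claim.

Now $y_0=\Theta\big(a^{-1}u^{-1}(t_1\cdots t_r)^{N-1}\big)$ has twist $b-1$, and $\varphi(y_0)=a^{-1}U^{-1}$. So $y_0$ is non-zero in $\cN$, and so are the $a^{-m}y_0$ for $m\geq0$.
\end{proof}

\subsection{Integer degrees, and the case of $\kr$}
In integer degrees, $E^*(BV)$ is the cohomology of $BV$ with coefficients in the fixed point spectrum $E^Q$.

\begin{corr}\label{cor:steenrod}
A class of $H\F^*(BV)$ lifts to $(E^Q)^*(BV)$ if and only if it is killed by $Sq^k$ for $0<k<2^{n+1}$.
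\end{corr}

\begin{proof}
By Theorem \ref{thm:main}, a polynomial $h\in\F[t_1,\dots,t_r]$ lifts if and only if it lies in $S_n$. Put
$$h'=h(x_1/a,\dots,x_r/a)=\sum_k(u/a)^kSq^kh\in S_n^+.$$
If $h\in S_n$, then $h'-h\in S_n\cap uS^+=US_n^+$, so $Sq^kh=0$ for $0<k<N$. Conversely, if these squares vanish, then $h'-h\in US^+$, and so $\Q_mh\in US^+\cap H=UH^+$ for $m\le n$. As $\Q_mh$ has twist $2^m-1<N$, it is zero.
\end{proof}

Finally take $E=\kr$, as in Remark \ref{rk:kr}. Let $\ga$ be the augmentation ideal of the group ring $\Z_2[\mathrm{Hom}(V,\pm1)]$, and put $\ga^m=\ga$ for $m\le1$. We have $v_1x_l=\pm(\chi_l-1)$, where the $\chi_l$ are the chosen characters, and the reduced part of $L$ is $K\R^\star\otimes_{\Z_2}\ga$. Recall that
$$K\R^\star=\bigoplus_{m,k\in\Z}v_1^{-m}U^k\,(\Z_2\oplus\F a\oplus\F a^2\oplus\Z_2w),$$
where $w=v_0(1)$ and $U$ now denotes the unit that restricts to $u^4$. Put
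$$\tilde J=\bigoplus_{m,k\in\Z}v_1^{-m}U^k\,\big(\ga^{m+1}\oplus a\,\ga^{m+1}\oplus a^2\ga^{m+1}\oplus w\,\ga^m\big)\subset K\R^\star\otimes_{\Z_2}\ga.$$
Thus $a\,\ga^j$ and $a^2\ga^j$ are copies of the image of $\ga^j$ in $\ga/2$.

\begin{corr}\label{cor:kr}
\leavevmode
\begin{enumerate}
\item Naturally in $V$, the ring $\kr^\star(BV)$ is $\cT$ in negative twists, and in the other twists it is the ring of pairs $(y,h)\in L\times K_1^+$ such that $(2y,\epsilon_0h)$ and $(v_1y,\epsilon_1h)$ lie in $\cT$. The remaining products are given by
$$\xi\cdot(f,g)=(\lambda(\xi)f,\rho(\xi)g),\qquad\xi\in\kr^\star(BV),\quad(f,g)\in\cT.$$
\item The quotient of the reduced part of $\kr^\star(BV)$ by its $v_1$-power torsion is $\tilde J$ in negative twists and $v_1^{-1}\tilde J$ in the other twists.
\end{enumerate}
\end{corr}

\begin{proof}
For $n=1$ we have $b=0$, so the additive part of (1) is Theorem \ref{thm:twists}. The maps $\kr\to K\R$ and $\kr\to H\mf$ are multiplicative, and $EQ_+\wedge X$ is a module over $X$. This gives the products.

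For (2), the image of the ideal $(x_1,\dots,x_r)$ of $\Omega$ in degree $m(1+\alpha)$ is $v_1^{-m}\ga^m$. In $K\R^\star$ we have $v_1(k)=v_1U^k$, $v_0(2k)=2U^k$ and $v_0(2k+1)=wU^k$. Also $2\ga^m\subset\ga^{m+1}$, because $(\chi-1)^2=-2(\chi-1)$. So the reduced part of $J$ is $\tilde J$. The same inclusion gives $2v_1^{-1}\tilde J\subset\tilde J$, so the reduced part of $(J:I)$ is $v_1^{-1}\tilde J$. Now apply Theorem \ref{thm:twists}.
\end{proof}

Part (2) solves the extension problems left by the $v_1$-adic filtration in \cite{Ri14}. It is an $RO(Q)$-graded form of the description, by powers of the augmentation ideal, of the images in $KO^*(BV)$ of the cohomology theories given by the connective covers of $KO$ \cite{BG10,Po12}.

\end{document}
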